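# Twin-Width Meets Excluded Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphs that exclude a fixed minor were among the first graphs shown to have bounded twin-width, but the correct dependence on the excluded minor has remained open. For $K_t$-minor-free graphs, the original upper bound is triple-exponential in $t$, while the best known constructions reach $2^{t-\mathcal O(1)}$. We close this gap up to a polynomial factor. We obtain:

- A bound of $\mathcal O(t^2\log t)$ on the oriented twin-width of $K_t$-minor-free graphs;
- A bound of $2^t\cdot t^{\mathcal O(1)}$ on their twin-width, in which the base $2$ is optimal;
- A bound of $2^{\mathcal O(\tau)}\cdot h^{\mathcal O(1)}$ on the twin-width of $H$-minor-free graphs, where $H$ has $h$ vertices and vertex cover number $\tau$. In particular, the maximum twin-width of $K_{s,t}$-minor-free graphs is $2^{\Theta(s+\log t)}$ for $s\le t$.

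All the corresponding contraction sequences can be computed in polynomial time.

## 1 Introduction

*Twin-width* measures how well a graph can be reduced to one vertex by repeatedly identifying vertices with similar neighborhoods. The order of the identifications is called a *contraction sequence*, and a sequence of small width makes first-order model checking fixed-parameter tractable [5]. Much of the interest in the parameter comes from the range of classes on which it is bounded. A central example, already present in the founding paper of Bonnet, Kim, Thomassé and Watrigant [5], is the class of graphs that exclude a fixed minor.

For several special cases, the size of the bound is well understood. Planar graphs have twin-width at most $8$ [12], graphs of Euler genus $g\ge1$ have twin-width $\mathcal O(\sqrt g)$ [15], and graphs of treewidth $k$ have twin-width $\mathcal O(2^k)$ [13]. The general case is much less clear. The argument in [5] bounds the twin-width of $K_t$-minor-free graphs by a triple-exponential function of $t$. A second proof [4] goes through *oriented twin-width*, for which it gives an exponential bound, and converting this to twin-width incurs further exponential losses. A third proof, due to Bonnet, Kwon and Wood [6], uses the graph minor structure theorem. Its bound depends exponentially on the parameters of that theorem, which are now known to be polynomial in $t$ [11]. On the other side, a construction of Bonnet and Déprés [3] yields $K_t$-minor-free graphs of twin-width greater than $2^{t-5}$. To the best of our knowledge, no published upper bound matches this even up to a constant factor in the exponent.

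There is a concrete obstacle to matching the base $2$. The usual way to control a vertex of high degree is to identify only vertices that agree on it, so the width is governed by the number of distinct neighborhoods in a separator. In a $K_t$-minor-free graph, a separator of size $\mathcal O(t)$ can carry $3^{2t/3-\mathcal O(1)}\approx 2.08^t$ distinct neighborhoods: take the complement of a perfect matching and attach one vertex to each of its cliques [19, 9]. A proof of the optimal bound therefore has to decide which vertices of a separator to disregard.

Our construction bears some resemblance to the algorithm of Balabán, Ganian and Rocton [2] for approximating twin-width parameterized by vertex integrity. They absorb the many similar components around a separator one at a time. The first moment at which a component would be joined to the separator by a red edge is called *critical*, and the components are scheduled by reading these moments off a previously computed contraction sequence. We also compute a preliminary sequence and let its critical moments guide a second one. In our setting there is no global separator and the components are arbitrarily large, so our arguments are based on the excluded minor.

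**Contributions.** We determine the maximum twin-width of $K_t$-minor-free graphs up to a polynomial factor, and then extend the method to other excluded minors.

In Section 3, we construct the preliminary sequence. All of its parts, except for single vertices, have only $\mathcal O(t^2\log t)$ neighboring parts (Theorem 6). This already improves the bound on the oriented twin-width from exponential to polynomial.

In Section 4, we prove our main result: $K_t$-minor-free graphs have twin-width $\mathcal O(2^t\,t^5\log^{5/2}t)$ (Theorem 10). We split each part of the preliminary sequence according to only $t-2$ of its neighbors, namely those that remain uncontracted the longest. The excluded minor then guarantees that no vertex is disregarded by too many parts at once. Together with [3], this shows that the maximum twin-width is $2^{t+\mathcal O(\log t)}$ and at least $2^{t-\mathcal O(1)}$.

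In Section 5, we show that for a general excluded minor $H$, the exponential dependence can be confined to the vertex cover number of $H$ (Theorem 15). For complete bipartite graphs, the resulting exponent is optimal up to a constant factor.

**Related Work.** Splitting parts according to their neighborhoods in a separator is the basis of the bounds in [13] and [6]. The relationship between twin-width and oriented twin-width was established in [4] and made constructive by Ganian and Rocton [10]; it involves an unavoidable exponential gap [3]. Our Lemma 5 replaces a lemma of Norine, Seymour, Thomas and Wollan [17], which was used for the same purpose in [4] and has an exponential degree bound. Lemma 9 is a standard argument, found for instance in [8]. In Section 5 we combine three known techniques: splitting along small separators as in Mader [16], the layered random sampling of Censor-Hillel, Ghaffari and Kuhn [7], and the peeling process used to count cliques by Fox and Wei [9]. We prove the versions that we need.

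## 2 Preliminaries

All graphs are finite and simple, logarithms are binary, and $[n]=\{1,\dots,n\}$. For $X\subseteq V(G)$, we write $N_G(X)$, or just $N(X)$, for the set of vertices outside $X$ that have a neighbor in $X$. A vertex set is *connected* if it is non-empty and induces a connected subgraph. We write $\tau(H)$ for the vertex cover number of $H$, and $\operatorname{fvs}(H)$ for the least number of vertices whose deletion turns $H$ into a forest.

A graph has *minor density at most $d$* if each of its minors has average degree at most $d$. Throughout, $d$ is an integer and $d\ge2$.

**Theorem 1** ([14, 18]). *There is a function $d(t)\in\mathcal O(t\sqrt{\log t})$ such that every $K_t$-minor-free graph has minor density at most $d(t)$.*

**Twin-Width.** We use the formulation in terms of partitions. Let $\mathcal P$ be a partition of $V(G)$. Two distinct parts are *adjacent* if there is an edge between them, and this defines the quotient graph $G/\mathcal P$. The *degree* of a part is its degree in $G/\mathcal P$. If all parts are connected, then $G/\mathcal P$ is a minor of $G$. Two distinct parts are *red neighbors* if there is both an edge and a non-edge between them, and the *red degree* of a part is its number of red neighbors. A part is *trivial* if it consists of one vertex.

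A *contraction sequence* of an $n$-vertex graph $G$ is a sequence of partitions $(\mathcal P_1,\dots,\mathcal P_n)$ in which $\mathcal P_1$ consists of trivial parts and each subsequent partition arises by merging two parts. Its *width* is the largest red degree that occurs in it. The *twin-width* $\operatorname{tww}(G)$ is the least width of a contraction sequence of $G$.

For *oriented twin-width* [4], a part $P$ counts another part $Q$ only if some vertex of $Q$ has both a neighbor and a non-neighbor in $P$. In particular, trivial parts count nothing. For both parameters, the components of a graph can be contracted one after another, so it suffices to prove upper bounds for connected graphs.

**Known Lower Bounds.** Let $T(H)$ denote the maximum twin-width of an $H$-minor-free graph. Our lower bounds on $T(H)$ come directly from earlier work.

**Theorem 2** ([3]). *For every real $0<\varepsilon\le 1/2$ and every integer $k>1/\varepsilon$, there is a graph with a feedback vertex set of size $k$ and twin-width greater than $2^{(1-\varepsilon)k}$.*

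**Observation 3.** *If $\operatorname{fvs}(H)\ge5$, then $T(H)>2^{\operatorname{fvs}(H)-3}$. If $H$ has $h\ge6$ vertices, then $T(H)\in\Omega(h)$.*

*Proof.* Apply Theorem 2 with $k=\operatorname{fvs}(H)-1$ and $\varepsilon=2/k$. The resulting graph is $H$-minor-free, because taking minors does not increase $\operatorname{fvs}$. For the second statement, let $n$ be the largest power of $5$ below $h$. The Paley graph on $n$ vertices is too small to contain $H$ as a minor, and its twin-width is $(n-1)/2$ [1]. ∎

## 3 A Polynomial Bound for Non-Trivial Parts

In this section we construct the preliminary sequence. For now, we allow trivial parts to have arbitrarily large red degree.

**Definition 4.** A contraction sequence is *$D$-light* if, in each of its partitions, every non-trivial part has degree at most $D$ and at most one part is not connected.

Contracting an edge between two vertices of small degree is harmless, but such an edge need not exist. The next lemma shows that we can always contract a whole star instead, possibly with very many leaves.

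**Lemma 5.** *Let $M$ be a connected graph with at least two vertices and minor density at most $d$. Then there are a vertex $a$ and a non-empty independent set $L$ of neighbors of $a$ such that $|N_M(L\cup\{a\})|<2d^2$. They can be found in polynomial time.*

*Proof.* Call a vertex *low* if its degree is at most $2d$, and *high* otherwise. If two low vertices $a,b$ are adjacent, take $L=\{b\}$. This works because $4d-2<2d^2$.

Now assume that the low vertices form an independent set. There is a low vertex, and it has a neighbor, so the set $A$ of high vertices is non-empty. Define a graph $M'$ on $A$ by joining two vertices if they are adjacent in $M$ or have a common low neighbor.

Contract each low vertex into one of its neighbors, chosen uniformly at random. The result is a minor of $M$ on the vertex set $A$, and so it has at most $d|A|/2$ edges. Each edge $xy$ of $M'$ appears in it with probability at least $1/d$: either $xy\in E(M)$, or a fixed common low neighbor is contracted into $x$ or $y$ with probability at least $2/(2d)$. Hence the degrees in $M'$ sum to at most $d^2|A|$.

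Let $A_1$ be the set of high vertices that have a low neighbor. Each vertex of $A\setminus A_1$ has more than $2d$ neighbors in $A$, while the degrees in $M[A]$ sum to at most $d|A|$. Thus $|A_1|>|A|/2$, and some $a\in A_1$ has degree less than $2d^2$ in $M'$. Let $L$ be the set of all low neighbors of $a$. Then $N_M(L\cup\{a\})$ is exactly the neighborhood of $a$ in $M'$, as required. To find $a$ and $L$, it suffices to inspect all edges and all vertices of $A_1$. ∎

We now contract such stars repeatedly. As with the twin-blocks in [2], the leaves are absorbed one at a time, and the center stays untouched until they have all been merged.

**Theorem 6.** *Every connected graph $G$ with minor density at most $d$ has a $2d^2$-light contraction sequence, which can be computed in polynomial time.*

*Proof.* We proceed in phases, each starting from a partition $\mathcal P$ into connected parts. If $\mathcal P$ has at least two parts, apply Lemma 5 to the minor $M=G/\mathcal P$ to obtain $a$ and $L$. Merge the parts in $L$ one at a time into a single growing part, and finally merge this part with $a$.

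Since $L$ is independent, every part created during the phase has all its neighbors in $N_M(L\cup\{a\})\cup\{a\}$. Its degree is therefore at most $2d^2$ when it is created. Merging two parts never increases the degree of a third one, so this bound persists. Finally, only the growing part can be disconnected, and it becomes connected when it is merged with $a$. ∎

A $D$-light sequence witnesses that the oriented twin-width is at most $D$. By Theorem 1, $K_t$-minor-free graphs thus have oriented twin-width $\mathcal O(t^2\log t)$.

## 4 The Optimal Exponent for Complete Minors

In this section, we turn a light sequence into a contraction sequence of small width.

### 4.1 Setup and Main Argument

The cost of this transformation depends on how many disjoint subgraphs can have a large attachment to a small set.

**Definition 7.** Let $W\subseteq V(G)$. An *$r$-block* of $W$ is a connected subset of $V(G)\setminus W$ that has at least $r$ neighbors in $W$.

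The following lemma is the main step. Its proof is given in Subsection 4.2.

**Lemma 8.** *Let $q\ge0$ and $\ell\ge D\ge1$ be integers. Let $G$ be a graph in which no set of at most $D^2+2$ vertices has more than $\ell$ pairwise disjoint $(q+1)$-blocks. Given $q$ and a $D$-light contraction sequence of $G$, one can compute in polynomial time a contraction sequence of $G$ of width at most $(\ell+2)\cdot2^q$.*

To verify the hypothesis, we observe that each block either supplies a new edge on $W$ or is attached to a clique.

**Lemma 9.** *Let $G$ have minor density at most $d$, let $W\subseteq V(G)$, and let $\mathcal B$ be a family of pairwise disjoint connected subsets of $V(G)\setminus W$. Then there are a graph $J$ on $W$ and a subfamily $\mathcal B_0\subseteq\mathcal B$ of size at most $d|W|/2$ such that:*

1. *For each $B\in\mathcal B\setminus\mathcal B_0$, the set $N(B)\cap W$ is a clique of $J$.*
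2. *Let $J^+$ be obtained from $J$ by adding, for each $B\in\mathcal B\setminus\mathcal B_0$, a new vertex with neighborhood $N(B)\cap W$. Then $J^+$ is a minor of $G$.*

*Proof.* Start with $J$ edgeless and $\mathcal B_0=\emptyset$. While some $B\in\mathcal B\setminus\mathcal B_0$ has two neighbors $x,y\in W$ that are non-adjacent in $J$, add $xy$ to $J$, add $B$ to $\mathcal B_0$, and assign $B$ to $x$. When this stops, item 1 holds.

Contract every member of $\mathcal B_0$ into the vertex to which it is assigned, and every other member of $\mathcal B$ into a single vertex. The resulting graph contains $J^+$, which proves item 2. In particular, $J$ is a minor of $G$, and so $|\mathcal B_0|=|E(J)|\le d|W|/2$. ∎

These two lemmas give our main result.

**Theorem 10.** *Let $t\ge3$, and let $G$ be a $K_t$-minor-free graph with minor density at most $d$. Then a contraction sequence of $G$ of width at most $d^5\cdot2^t$ can be computed in time polynomial in $|V(G)|$, with an exponent independent of $t$. Consequently, for $t\ge7$,*
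$$2^{t-5}<T(K_t)\le \mathcal O\big(2^t\,t^5\log^{5/2}t\big).$$

*Proof.* We may assume that $G$ is connected. Put $D=2d^2$ and $q=t-2$, and compute a $D$-light sequence using Theorem 6.

Let $W$ be a set of at most $D^2+2$ vertices, and apply Lemma 9 to a family $\mathcal B$ of pairwise disjoint $(t-1)$-blocks of $W$. A member of $\mathcal B\setminus\mathcal B_0$ would give a vertex of $J^+$ that is complete to a clique of size $t-1$, and hence a $K_t$ minor in $G$. Thus $\mathcal B=\mathcal B_0$, and
$$|\mathcal B|\le d(D^2+2)/2=2d^5+d.$$
Lemma 8 with $\ell=2d^5+d$ yields a sequence of width at most $(2d^5+d+2)\cdot 2^{t-2}\le d^5\cdot 2^t$.

The upper bound on $T(K_t)$ now follows from Theorem 1. The lower bound follows from Observation 3, since $\operatorname{fvs}(K_t)=t-2$. ∎

### 4.2 Refining a Light Sequence

We now prove Lemma 8. Fix $G$, $q$, $\ell$ and $D$ as in its statement, together with a $D$-light sequence $(\mathcal P_1,\dots,\mathcal P_n)$. We may assume that $n\ge2$.

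**Definition 11.** The *critical index* $\delta(v)$ of a vertex $v$ is the least $i$ such that $\{v\}\notin\mathcal P_i$. Fix a linear order $\prec$ on $V(G)$ in which $\delta(u)<\delta(v)$ implies $u\prec v$.

For a non-trivial part $P$ that first appears in $\mathcal P_i$, let
$$S(P)=\{v\in N(P)\mid \delta(v)>i\}.$$
The set $F(P)$ of vertices *protected* by $P$ consists of the $q$ largest elements of $S(P)$ with respect to $\prec$, or of all of $S(P)$ if $|S(P)|<q$. For a trivial part $P$, put $F(P)=\emptyset$. The *cells* of $P$ are the classes of vertices of $P$ with the same neighborhood in $F(P)$.

Every part has at most $2^q$ cells, and no cell of $P$ is a red neighbor of a vertex protected by $P$. We want to use the cells as the parts of the new sequence. For this to be possible, a later step must never separate two vertices that already share a cell.

**Lemma 12.** *If $P^+$ is obtained by merging $P$ with another part, then each cell of $P$ is contained in a cell of $P^+$.*

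*Proof.* This is clear if $P$ is trivial. Otherwise, let $P$ and $P^+$ first appear in $\mathcal P_i$ and $\mathcal P_j$, respectively, where $i<j$. A vertex of $F(P^+)\setminus N(P)$ has no neighbor in $P$, so it suffices to show that $F(P^+)\cap N(P)\subseteq F(P)$.

Let $v\in F(P^+)\cap N(P)$. Then $\delta(v)>j>i$, and so $v\in S(P)$. Every $u\in S(P)$ with $u\succ v$ satisfies $\delta(u)\ge\delta(v)>j$. Such a vertex $u$ lies outside $P^+$ and hence belongs to $S(P^+)$. Since $v\in F(P^+)$, there are fewer than $q$ such vertices $u$. Therefore $v\in F(P)$. ∎

Next we show that only a few parts can leave the same vertex unprotected. The idea is to look ahead to the critical index of that vertex. At that moment, everything that these parts protect in its place is close to a single part of small degree.

**Lemma 13.** *Let $\{v\}\in\mathcal P_i$. At most $\ell+1$ non-trivial parts $Q\in\mathcal P_i$ satisfy $v\in N(Q)\setminus F(Q)$.*

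*Proof.* Let $\mathcal Q$ be the set of these parts, and let $j=\delta(v)$, so that $j>i$. For each $Q\in\mathcal Q$ we have $v\in S(Q)\setminus F(Q)$. Hence $F(Q)$ consists of exactly $q$ vertices, all of them larger than $v$. Put
$$W=\{v\}\cup\bigcup_{Q\in\mathcal Q}F(Q).$$
Every vertex of $W$ has critical index at least $j$ and thus forms a trivial part of $\mathcal P_i$. Consequently, each $Q\in\mathcal Q$ is disjoint from $W$ and has at least $q+1$ neighbors in $W$.

We now bound $|W|$. At most two vertices have critical index exactly $j$. Consider any other vertex $u\in W$. Then $\{u\}\in\mathcal P_j$, and $u\in F(Q)$ for some $Q\in\mathcal Q$. Let $R$ and $\widehat Q$ be the parts of $\mathcal P_j$ that contain $v$ and $Q$, respectively. Both are non-trivial. Since $v\in N(Q)$, they are equal or adjacent, and $\{u\}$ is adjacent to $\widehat Q$.

Thus $\{u\}$ is adjacent to $R$ or to a non-trivial neighbor of $R$. The part $R$ has at most $D$ neighbors, and each non-trivial one has at most $D$ neighbors of its own. This leaves at most $D^2$ possibilities for $u$, and so $|W|\le D^2+2$.

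At most one member of $\mathcal Q$ is not connected. The others are pairwise disjoint $(q+1)$-blocks of $W$, and there are at most $\ell$ of them by assumption. ∎

It remains to assemble the new sequence.

*Proof of Lemma 8.* Let $\mathcal R_i$ be the partition of $V(G)$ into the cells of the parts of $\mathcal P_i$. Then $\mathcal R_1=\mathcal P_1$ and $\mathcal R_n=\{V(G)\}$. For $i\ge2$, let $P^+$ be the new part of $\mathcal P_i$. By Lemma 12, $\mathcal R_{i-1}$ refines $\mathcal R_i$, and the two partitions differ only inside $P^+$. We pass from $\mathcal R_{i-1}$ to $\mathcal R_i$ by merging pairs of parts in any order. Doing this for all $i$ gives a contraction sequence of $G$, computable in polynomial time.

Let $\mathcal R$ be a partition that occurs between $\mathcal R_{i-1}$ and $\mathcal R_i$, including these two. Each part of $\mathcal R$ is contained in a cell of a part of $\mathcal P_i$. The part $P^+$ contains at most $2\cdot2^q$ parts of $\mathcal R$, and every other part of $\mathcal P_i$ contains at most $2^q$. Let $X\in\mathcal R$, and let $P\in\mathcal P_i$ be the part containing $X$. We distinguish two cases.

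1. If $P$ is non-trivial, then every red neighbor of $X$ lies in $P$ or in one of the at most $D$ parts of $\mathcal P_i$ adjacent to $P$. The red degree of $X$ is at most $(D+2)\cdot2^q$.
2. If $P=X=\{v\}$, then a red neighbor of $X$ contains both a neighbor and a non-neighbor of $v$. It must lie in a non-trivial part $Q\in\mathcal P_i$ with $v\in N(Q)\setminus F(Q)$. By Lemma 13, the red degree of $X$ is at most $(\ell+2)\cdot2^q$.

Since $\ell\ge D$, the width is at most $(\ell+2)\cdot2^q$. ∎

## 5 A Bound in Terms of the Vertex Cover Number

Theorem 10 gives $T(H)\le2^h\cdot h^{\mathcal O(1)}$ for every $h$-vertex graph $H$. In this section, we show that far fewer vertices need to be protected when $H$ has a small vertex cover.

### 5.1 Reduction to a Statement about Cliques

With a smaller value of $q$, the family $\mathcal B\setminus\mathcal B_0$ from Lemma 9 may be non-empty. Applying the pigeonhole principle to the neighborhoods of its members would only give a bound of the form $h^{\mathcal O(\tau(H))}$. We do better by allowing the members to attach to the same connected sets rather than to the same vertices. The following lemma, proved in Subsection 5.2, provides these sets.

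**Lemma 14.** *There is a constant $c$ with the following property. Let $\sigma\ge1$ be an integer, let $J$ be a graph with at most $2^\sigma$ vertices, and let $\mathcal K$ be a non-empty family of cliques of $J$, possibly with repetitions, each of size at least $6\sigma$. Then $J$ has $\sigma$ pairwise disjoint connected sets such that at least $2^{-c\sigma}|\mathcal K|$ members of $\mathcal K$ meet all of them.*

We first derive the bound on twin-width from this lemma.

**Theorem 15.** *Let $H$ be a graph with $h\ge2$ vertices. Every $H$-minor-free graph $G$ has a contraction sequence of width $2^{\mathcal O(\tau(H))}\cdot h^{\mathcal O(1)}$, which can be computed in polynomial time. In particular, $T(K_{s,t})=2^{\Theta(s+\log t)}$ for $s\le t$ and $t$ sufficiently large.*

*Proof.* We may assume that $G$ is connected. Let $d=d(h)$ be as in Theorem 1, and put
$$D=2d^2,\qquad \sigma=\max\{\tau(H),\lceil\log(D^2+2)\rceil\},\qquad q=6\sigma-1.$$
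Let $W$ be a set of at most $D^2+2\le2^\sigma$ vertices. Apply Lemma 9 to a family $\mathcal B$ of pairwise disjoint $6\sigma$-blocks of $W$.

Suppose that $|\mathcal B\setminus\mathcal B_0|\ge h\cdot2^{c\sigma}$, and apply Lemma 14 to the cliques $N(B)\cap W$ for $B\in\mathcal B\setminus\mathcal B_0$. We obtain $\sigma$ disjoint connected sets of $J$ and at least $h$ vertices of $J^+-W$, each with a neighbor in all of these sets. The sets are pairwise adjacent, because some clique of $J$ meets all of them. Contracting them in $J^+$ produces a clique of size $\sigma\ge\tau(H)$ with $h$ further vertices complete to it. This graph contains $H$, a contradiction.

Hence $|\mathcal B|\le d\cdot2^\sigma+h\cdot2^{c\sigma}$, which is $2^{\mathcal O(\sigma)}\cdot h$. Theorem 6 and Lemma 8 now give a sequence of width $2^{\mathcal O(\sigma)}\cdot h$. Since $\sigma\in\mathcal O(\tau(H)+\log h)$, this is the claimed bound.

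Finally, $\tau(K_{s,t})=s$ and $\operatorname{fvs}(K_{s,t})=s-1$ for $s\le t$, so Observation 3 provides the matching lower bound. ∎

### 5.2 Finding the Connected Sets

To prove Lemma 14, we reduce to the cases in which $J$ is highly connected or very dense. In both cases, a random construction succeeds.

*Proof of Lemma 14.* Put $p=1/(\sigma(\sigma+1))$ and $\kappa=4\sigma/p^2=4\sigma^3(\sigma+1)^2$, and note that $\kappa+1\le2^{5\sigma}$. We will use twice that $\sigma$ independent uniform elements of $[\sigma]$ are pairwise distinct with probability $\sigma!/\sigma^\sigma\ge e^{-\sigma}$.

**Claim 16.** *Every graph with $w$ vertices has a collection of at most $\max\{1,w-\kappa\}$ induced subgraphs such that each clique lies in one of them, and each of them is $\kappa$-connected or has at most $\kappa+1$ vertices.*

*Proof of the Claim.* We use induction on $w$. If $w\le\kappa+1$ or the graph is $\kappa$-connected, take the graph itself. Otherwise, its vertex set is the union of two proper subsets $A,B$ with $|A\cap B|<\kappa$ and no edge between $A\setminus B$ and $B\setminus A$. Each clique lies in $A$ or in $B$, so we may combine the collections for these two sets.

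If $|A|,|B|>\kappa$, the combined collection has at most $|A|+|B|-2\kappa\le w-\kappa$ members. Otherwise, it has at most $1+\max\{1,w-1-\kappa\}=w-\kappa$ members. ◁

By Claim 16, at the cost of a factor of $2^\sigma$ in $|\mathcal K|$, we may assume that $J$ is $\kappa$-connected or has at most $\kappa+1$ vertices. We begin with the first case.

**Claim 17.** *If $J$ is $\kappa$-connected, then there are $\sigma$ disjoint connected sets such that at least $e^{-\sigma}|\mathcal K|/2$ members of $\mathcal K$ meet all of them.*

*Proof of the Claim.* Give each vertex an independent uniform label from $[\sigma]\times\{0,\dots,\sigma\}$, so that each label has probability $p$. Let $Z_{i,j}$ be the set of vertices with a label $(i,j')$ for some $j'\le j$. We show that the disjoint sets $Z_{1,\sigma},\dots,Z_{\sigma,\sigma}$ are very likely to be connected.

Fix $i$. Call a set *dominating* if every vertex of $J$ has a neighbor in it. Since $J$ has minimum degree at least $\kappa$, the set $Z_{i,0}$ fails to be dominating with probability at most $2^\sigma(1-p)^\kappa\le2^\sigma e^{-4\sigma}$.

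Now let $j\ge1$. Condition on the set $Z=Z_{i,j-1}$, and suppose that it is dominating but not connected. Let $C$ be a component of $J[Z]$. By Menger's theorem, there are $\kappa$ paths from $C$ to $Z\setminus C$ whose interiors are non-empty, pairwise disjoint and disjoint from $Z$. On each path, let $x$ be the last interior vertex with a neighbor in $C$. Either $x$ has a neighbor in $Z\setminus C$, or the next vertex is interior and, as $Z$ is dominating, has a neighbor in $Z\setminus C$. We thus obtain $\kappa$ disjoint sets of at most two vertices outside $Z$, each of which connects $C$ to another component.

Under our conditioning, the vertices outside $Z$ receive the label $(i,j)$ independently, each with probability at least $p$. The probability that some component of $J[Z]$ is not joined to another one in $J[Z_{i,j}]$ is therefore at most $2^\sigma(1-p^2)^\kappa\le2^\sigma e^{-4\sigma}$. If this does not happen, the number of components drops by at least a half, since every added vertex has a neighbor in $Z$. Similarly, once the set is dominating and connected, it remains so.

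There are at most $2^\sigma$ components initially, so $\sigma$ halvings suffice. Summing over all $i$ and $j$, the probability that some $Z_{i,\sigma}$ is not connected is at most
$$\sigma(\sigma+1)\,2^\sigma e^{-4\sigma}\le\tfrac12\,8^\sigma e^{-4\sigma}\le\tfrac12\, e^{-\sigma}.$$
Each member of $\mathcal K$ meets all the sets $Z_{i,\sigma}$ with probability at least $e^{-\sigma}$. Hence, with probability at least $e^{-\sigma}/2$, it meets all of them and all of them are connected. The claim follows by taking expectations. ◁

From now on, assume that $|V(J)|\le\kappa+1$. We first pass to a dense subgraph.

**Claim 18.** *There is a set $U\subseteq V(J)$ such that $J[U]$ has minimum degree at least $|U|/2$, and at least $2^{-\mathcal O(\sigma)}|\mathcal K|$ members of $\mathcal K$ have at least $\sigma$ vertices in $U$.*

*Proof of the Claim.* We proceed in rounds, maintaining a set $U$ and a subfamily $\mathcal K'$. Initially, $U=V(J)$ and $\mathcal K'=\mathcal K$.

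In each round, we repeatedly delete from $U$ a vertex that is adjacent to fewer than half of the vertices currently present, for as long as there is one. Let $U^*$ be the set that remains. For a deleted vertex $x$, let $U_x$ be the set of its neighbors that were present when it was deleted, so that $|U_x|<|U|/2$. For each $K\in\mathcal K'$, either $K\cap U\subseteq U^*$, or $K\cap U\subseteq U_x\cup\{x\}$, where $x$ is the first deleted vertex of $K$.

There are at most $\kappa+2$ alternatives. Choose the most frequent one and restrict $\mathcal K'$ to the cliques for which it occurs. If it is $U^*$, output $U^*$ and stop. Otherwise, start a new round with the corresponding set $U_x$.

Each round that does not stop more than halves $|U|$ and removes one vertex from each remaining set $K\cap U$. The cliques start with at least $6\sigma$ vertices and $\log(\kappa+1)\le5\sigma$. Hence there are at most $\log(\kappa+1)$ such rounds, and each remaining clique keeps at least $\sigma$ vertices. The family shrinks by a total factor of at most
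$$(\kappa+2)^{1+\log(\kappa+1)}=2^{\mathcal O(\log^2(\sigma+1))}\le2^{\mathcal O(\sigma)}.\qquad ◁$$

Let $U$ be as in Claim 18, and keep only the cliques with at least $\sigma$ vertices in $U$. If $|U|\le8\sigma$, then at least a $2^{-8\sigma}$ fraction of these cliques contain the same $\sigma$ vertices. These vertices, taken as singletons, are the required connected sets.

Suppose finally that $|U|>8\sigma$. Choose $x_1,\dots,x_\sigma\in U$ and labels $\lambda(y)\in[\sigma]$ for all $y\in U$, independently and uniformly at random. If the vertices $x_i$ are distinct, define
$$Z_i=\{x_i\}\cup\{y\in U\setminus\{x_1,\dots,x_\sigma\}\mid \lambda(y)=i,\ yx_i\in E(J)\}.$$
These sets are disjoint and connected.

Fix a remaining clique and $\sigma$ of its vertices in $U$. With probability at least $e^{-\sigma}$, these vertices have distinct labels, and we name them $y_1,\dots,y_\sigma$ so that $\lambda(y_i)=i$. Now reveal $x_1,\dots,x_\sigma$ in order. At least $|U|/2-2\sigma\ge|U|/4$ choices of $x_i$ are adjacent to $y_i$ and different from $y_1,\dots,y_\sigma,x_1,\dots,x_{i-1}$. Thus, with probability at least $(4e)^{-\sigma}$, the sets $Z_i$ are defined and the clique meets all of them. Taking expectations, some outcome works for at least a $(4e)^{-\sigma}$ fraction of the remaining cliques.

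In every case, the total loss is a factor of $2^{\mathcal O(\sigma)}$, which proves the lemma. ∎

## 6 Concluding Remarks

Theorem 10 shows that, up to a polynomial factor, $K_t$-minor-free graphs have no larger twin-width than forests with $t-3$ added vertices. We have not tried to optimize this factor, and we do not know whether it can be removed: is $T(K_t)\in\Theta(2^t)$?

For a general $h$-vertex graph $H$, Observation 3 and Theorem 15 place $\log T(H)$ between $\Omega(\operatorname{fvs}(H)+\log h)$ and $\mathcal O(\tau(H)+\log h)$. These bounds agree up to a constant factor for complete graphs, complete bipartite graphs and square grids, but not for long paths or cycles. We suspect that the feedback vertex number is the correct parameter. A proof would likely require choosing the light sequence so that path-like regions of the graph are contracted from one end to the other, which the greedy construction of Section 3 does not ensure.
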